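\documentclass[11pt, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\A}{{\bf A}}\newcommand{\G}{{\bf G}}\newcommand{\Id}{{\bf I}}
\newcommand{\x}{{\bf x}}\newcommand{\y}{{\bf y}}\newcommand{\n}{{\bf n}}
\newcommand{\ba}{{\bf a}}\newcommand{\bb}{{\bf b}}\newcommand{\br}{{\bf r}}
\newcommand{\bu}{{\bf u}}\newcommand{\bv}{{\bf v}}\newcommand{\bw}{{\bf w}}
\newcommand{\I}{{\cal I}}\newcommand{\J}{{\cal J}}\newcommand{\U}{{\cal U}}
\newcommand{\W}{{\cal W}}\newcommand{\cS}{{\cal S}}\newcommand{\V}{{\cal V}}
\newcommand{\B}{{\cal B}}\newcommand{\K}{{\cal K}}
\newcommand{\PP}{{\mathbb P}}\newcommand{\EE}{{\mathbb E}}\newcommand{\CC}{{\mathbb C}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{The Sharp Threshold for Noisy Support Recovery over All Measurement Ensembles}
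\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the least number of noisy linear measurements from which the support of an $L$-sparse vector in $\CC^M$ can be recovered exactly. The measurement ensemble is arbitrary subject to a power constraint, and the non-zero entries are arbitrary subject to a lower bound $\mu$ on their modulus. The formula holds for every sparsity $L\to\infty$ with $L\le M/2$ and for every noise variance $\nu^2$. Below the threshold the error probability tends to one. When $L$ grows linearly with $M$, the threshold is $\max\{T,\,L+(1-L/M)T\}$ with $T\sim4(\nu/\mu)^2\log M$. In this regime it is attained by a polynomial-time decoder and extends to any vanishing fraction of errors, while i.i.d.\ Gaussian matrices need $L+T$ measurements.
\end{abstract}

\section{Introduction}

Suppose that $\x\in\CC^M$ has $L$ non-zero coordinates and is observed through
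\begin{equation}
\y=\A\x+\n, \label{model}
\end{equation}
where $\A$ is an $N\times M$ measurement matrix and $\n\sim{\cal N}_C(0,\nu^2\Id_N)$. We ask how large $N$ must be for the support of $\x$ to be found, when all that is known about the non-zero values is that their modulus is at least $\mu$.

Ak\c{c}akaya and Tarokh \cite{AT}, following Wainwright \cite{W}, studied this question for i.i.d.\ Gaussian matrices. For $M\approx\beta L$ they proved that a joint typicality decoder finds the support from $C_1L$ measurements if $L\mu^4/\log L\to\infty$. Their proof takes $C_1>9+4\log(\beta-1)$, and their converse is of order $L/\log\|\x\|^2$. They also treated recovery of most of the support.

The correct order of $N$ was later established in \cite{FRG,WWR,Rad}, and in \cite{ASZ} with lower bounds that allow dependent matrix entries. Ndaoud and Tsybakov \cite{NT} reached this order in polynomial time at low signal-to-noise ratio. Reeves and Gastpar \cite{RG} gave bounds for approximate recovery in the linear regime, including lower bounds for arbitrary matrices. Exact constants are known for direct observation of $\x$ \cite{BNST} and for fixed $L$ \cite{JKR}. For Gaussian matrices they are also known in several sublinear regimes with a prescribed law of the amplitudes \cite{SC,RXZ}. The replica analysis of \cite{TCVS} indicates that matrices with orthogonal rows do better than i.i.d.\ ones, and Haikin et al.\ \cite{HZG,HGMZ} gave evidence that suitable tight frames are best for the related problem of noise amplification. To our knowledge, the least number of measurements over all ensembles has not been determined for general $L$ and $\mu$, and in particular not in the linear regime.

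In this note we determine it for every growing sparsity and every signal-to-noise ratio, with a strong converse. The answer is $\max\{N_1,N_2\}$, where $N_1$ and $N_2$ are given in Equations (\ref{N1}) and (\ref{N2}). The term $N_1$ is the cost of deciding single coordinates in the presence of $L$ unknown amplitudes. The term $N_2$ is the cost of conveying the entropy of the support. In the linear regime only $N_1$ matters, and we attain it in polynomial time.

Section \ref{sec:results} states the results for the linear regime. Sections \ref{sec:achieve} and \ref{sec:converse} prove them. Section \ref{sec:sublinear} states and proves the theorems for general sparsity.

\section{Main Results}\label{sec:results}

Let ${\cal X}$ be the set of $\x\in\CC^M$ whose support $\I$ has size $L$ and which satisfy $|x_i|\ge\mu$ for all $i\in\I$. An \emph{admissible ensemble} is any probability distribution on $N\times M$ matrices, not depending on $\x$ or $\n$, such that
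\begin{equation}
\|\A\|_F^2\le NM . \label{power}
\end{equation}
A decoder ${\cal D}$ knows $\A$ and any auxiliary randomness used to generate it, and outputs a set of $L$ indices. For $\alpha\ge1/L$ we define
$$p^*(N)=\inf_{\text{ensemble},\,{\cal D}}\ \sup_{\x\in{\cal X}}\ \PP\big(|\I\setminus{\cal D}(\y)|\ge\alpha L\big),$$
where the probability is over $\A$ and $\n$. The case $\alpha=1/L$ is exact recovery, called Error Metric 1 in \cite{AT}. General $\alpha$ is their Error Metric 2.

Appending zero rows shows that $p^*$ is non-increasing in $N$. The Gaussian ensemble, with i.i.d.\ ${\cal N}_C(0,1)$ entries, becomes admissible after an arbitrarily small proportion of zero rows is appended and an event of vanishing probability is discarded. We therefore treat it as admissible.

All parameters may vary with $M$. Throughout, $L\to\infty$, $L\le M/2$, $\alpha\to0$, and $\epsilon\in(0,1)$ is fixed. Nothing is assumed about $\mu/\nu$. Put
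\begin{equation}
T=\frac{\nu^2}{\mu^2}\bigg(\sqrt{\log\frac{M}{\alpha L}}+\sqrt{\log\frac1\alpha}\bigg)^2,\qquad
N_1=\max\Big\{T,\ L+\Big(1-\frac LM\Big)T\Big\}. \label{N1}
\end{equation}

\begin{thm}\label{thm1} (Achievability for Error Metrics 1 and 2) Let $M/L\to\beta<\infty$. If $N\ge(1+\epsilon)N_1$, then $p^*(N)\to0$. This is achieved by a decoder that uses at most $M\alpha^{-C}$ arithmetic operations, where $C$ depends only on $\beta$ and $\epsilon$.
\end{thm}
\begin{IEEEproof} See Section \ref{ss:thm1}. \end{IEEEproof}

\begin{thm}\label{thm2} (Converse for Error Metrics 1 and 2) Let $M/L\to\beta<\infty$. If $N\le(1-\epsilon)N_1$, then $p^*(N)\to1$. For Error Metric 1 this holds without the assumption on $M/L$.
\end{thm}
\begin{IEEEproof} See Section \ref{ss:thm2}. \end{IEEEproof}

The same arguments locate the threshold of the Gaussian ensemble, which we record for comparison.

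\begin{coro}\label{coro1} Let $M/L\to\beta<\infty$, and consider the Gaussian ensemble and Error Metric 1. The worst-case error probability of the best decoder tends to $0$ if $N\ge(1+\epsilon)(L+T)$, and to $1$ if $N\le(1-\epsilon)(L+T)$.
\end{coro}
\begin{IEEEproof} See Sections \ref{ss:thm2} and \ref{ss:ach}. \end{IEEEproof}

\subsection{Discussion of the Results}

For fixed $\nu$, the hypothesis $L\mu^4/\log L\to\infty$ of \cite{AT} implies $T=o(L)$, so the best value of $C_1$ is $1+o(1)$. At the much weaker signal level $\mu^2/\nu^2\asymp(\log L)/L$, both terms of $L+(1-L/M)T$ are of order $L$. There the Gaussian ensemble is strictly suboptimal, by a factor that reaches $1+1/\beta$ at $T=M$. Since $\alpha\ge1/L$, the decoder of Theorem \ref{thm1} always runs in polynomial time. Thus, once the ensemble may be designed, efficient decoding costs nothing to first order in the linear regime.

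As in \cite{AT}, the error probability is averaged over the matrix for each signal. Unlike the converses there, ours concern the worst case over the amplitudes. We do not determine the threshold for a fixed $\alpha>0$ or for the energy metric of \cite{AT}, and our decoders for $L=o(M)$ are not efficient.

Several ingredients have known origins. The expression $T$ is the threshold for direct observation \cite{BNST}. Exhaustive decoding of short blocks goes back to Forney \cite{F}, and our list of candidates is a one-sided form of the typicality test of \cite{AT}. Lemma \ref{short} iterates the Welch bound \cite{Welch}; the step for pairs of columns appears in \cite{HGMZ}. The differential inequality in Lemma \ref{binary} is in the spirit of Wang's Harnack inequality \cite{Wang}. Section \ref{sec:sublinear} uses unequal column powers, as in \cite{FRG2}, the log-sum penalty of \cite{CWB}, the threshold converse of \cite{VH}, and the standard device of selecting columns of maximal volume.

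\section{Achievability Proofs}\label{sec:achieve}

\subsection{Notation}

By scaling we take $\nu=1$, and we write $\tau=\mu^2T$. The columns of $\A$ are $\ba_i$, and $\A_\J$ is the submatrix indexed by $\J$. We write $\Pi_\J$ for the orthogonal projection onto its column space, and $\Pi_\J^\perp=\Id-\Pi_\J$. The abbreviation w.h.p.\ means with probability tending to one, uniformly in any fixed signal or matrix under consideration. It suffices to prove each limit along some subsequence of every subsequence, so we may assume that ratios of parameters converge in $[0,\infty]$.

Let $\Gamma_r$ denote the squared norm of an ${\cal N}_C(0,\Id_r)$ vector. Chernoff's bound gives
\begin{equation}
\PP(\Gamma_r\le\theta r)\le(\theta e^{1-\theta})^r\ \ (\theta\le1),\qquad
\PP(\Gamma_r\ge\theta r)\le(\theta e^{1-\theta})^r\ \ (\theta\ge1). \label{gamma}
\end{equation}
The squared norm $Z$ of the projection of a unit vector onto a uniformly random $r$-dimensional subspace of $\CC^m$ has law ${\rm Beta}(r,m-r)$. By \cite[Lemma 2.2]{DG}, in real dimensions $2r$ and $2m$,
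\begin{equation}
\PP(Z\le\theta r/m)\le(\theta e^{1-\theta})^r\qquad(\theta<1). \label{beta}
\end{equation}
For any $\J$, put $\U=\I\cup\J$ and $\br_\J=\Pi_\J^\perp\A\x$. This vector lies in the range of $\Pi_\U-\Pi_\J$, and Pythagoras' theorem gives
\begin{equation}
\|\Pi_\J^\perp\y\|^2-\|\Pi_\I^\perp\y\|^2=\|\br_\J+(\Pi_\U-\Pi_\J)\n\|^2-\|(\Pi_\U-\Pi_\I)\n\|^2. \label{pyth}
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}\label{ss:thm1}

Put $\ell=\log(1/\alpha)$, $\lambda=(1+\epsilon/4)\ell$ and $\kappa=L/M$, and note that $\tau\ge4\ell$. It is enough to classify the coordinates as zero or non-zero with $o(\alpha M)$ mistakes in expectation. Indeed, there are then w.h.p.\ fewer than $\alpha L$ mistakes, and adding or deleting indices to reach size $L$ leaves fewer than $\alpha L$ elements of $\I$ missing.

If $N\ge M$, we measure $y_i=\sqrt Nx_i+n_i$ for $i\le M$, and declare $x_i\ne0$ when $|y_i|^2>\lambda$. Since $N\mu^2\ge4\lambda$, each decision is wrong with probability at most $e^{-\lambda}=o(\alpha)$. From now on let $N<M$.

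\subsubsection{The ensemble and the decoder}
Use a uniformly random permutation to split the coordinates into blocks of fixed sizes between $B_0=\lceil C_0\ell\rceil$ and $2B_0$. The constant $C_0$ is chosen below. The matrix is block diagonal. A block of size $B$ is measured by $\sqrt M\,{\bf Q}$, where ${\bf Q}$ consists of $R=\lfloor BN/M\rfloor$ rows of an independent Haar unitary $B\times B$ matrix. There are at most $N$ rows in total, each of squared norm $M$, so (\ref{power}) holds.

For the rest of the proof, $\A,\x,\y,\n$ and $\I$ refer to one block. Let $K=\lfloor(1+\epsilon/2)\kappa B\rfloor$. Call $\J$ a \emph{candidate} if $|\J|\le K$ and $\|\Pi_\J^\perp\y\|^2\le2B$. The decoder returns a candidate that minimizes
$$\|\Pi_\J^\perp\y\|^2+\lambda|\J|,$$
or the empty set if there is none. This takes $2^BB^{O(1)}=\alpha^{-O(1)}$ operations per block. We show that the output is $\I$ with probability $1-o(\alpha)$.

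\subsubsection{The residuals}
Fix $\J$ with $j=|\J|\le K$, and write $k=|\I\setminus\J|$ and $k'=|\J\setminus\I|$. The assumption on $N$ gives, for large $B$,
$$R-K\ge(1+\epsilon)(1-\kappa)\frac{TB}{M}+\frac{\epsilon\kappa B}{3},\qquad
\frac{R-j}{B-j}\ge\frac{R-K}{B-K}\ge(1+\epsilon)\frac TM .$$
Since ${\bf QQ}^*=\Id$, the matrix ${\bf Q}_{\J^c}^*\Pi_\J^\perp{\bf Q}_{\J^c}$ is almost surely an orthogonal projection of rank $R-j$ on $\CC^{B-j}$. Its law is invariant under unitary conjugation. As $\|\x_{\J^c}\|^2\ge k\mu^2$, Inequality (\ref{beta}) yields
\begin{equation}
\PP\big(\|\br_\J\|^2<4\theta(1+\epsilon)k\ell\big)\le(\theta e^{1-\theta})^{\epsilon\kappa B/3}\qquad(\theta<1). \label{res}
\end{equation}

\subsubsection{The error probability}
Below, $c>0$ depends only on $\beta$ and $\epsilon$. By Hoeffding's inequality for sampling without replacement and by (\ref{gamma}), we have $|\I|\le K$ and $\|\n\|^2\le2B$ except with probability $2e^{-cB}$. Then $\I$ is a candidate. Choose $\theta_0=\theta_0(\beta,\epsilon)$ so that the right side of (\ref{res}) is at most $4^{-B}$. Except with probability $2^{-B}$, we have $\|\br_\J\|^2\ge4\theta_0k\ell$ for all $\J$ with $|\J|\le K$.

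On these events a minimizing candidate satisfies $\|\br_\J\|^2\le8B$ and $\lambda(k'-k)\le2B$. As $B=O(\ell)$, both $k$ and $k'$ are bounded by a constant. There are only $\ell^{O(1)}$ sets with such $k$ and $k'$. By (\ref{res}) with $\theta=(1+\epsilon/4)/(1+\epsilon)$ and by (\ref{gamma}), all of them satisfy
$$\|\br_\J\|^2\ge4k\lambda,\qquad\|(\Pi_\U-\Pi_\J)\n\|^2<\lambda,\qquad\|(\Pi_\U-\Pi_\I)\n\|^2<\lambda,$$
except with probability $\ell^{O(1)}(e^{-cB}+e^{-\lambda})$. By (\ref{pyth}), the objective at $\J$ exceeds that at $\I$ by
$$\big(\|\br_\J+(\Pi_\U-\Pi_\J)\n\|^2-\lambda k\big)+\big(\lambda k'-\|(\Pi_\U-\Pi_\I)\n\|^2\big).$$
The first term is positive if $k\ge1$ and zero if $k=0$. The second is positive if $k'\ge1$ and zero if $k'=0$. Hence $\I$ is the unique minimizer. With $C_0=2/c$, the block fails with probability at most $\ell^{O(1)}(\alpha^2+\alpha^{1+\epsilon/4})=o(\alpha)$. \hfill$\blacksquare$

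\section{Proofs of Converses}\label{sec:converse}

The first lemma shows that, in any matrix, many columns are close to the span of a random set of columns. The second shows that many such columns make correct decoding very unlikely, however they are correlated.

\subsection{Two Lemmas}

\begin{lem}\label{short}
Let $k\to\infty$, $k\le M/2$, $k/M\to\kappa$ and $k/N\to\theta$. Let $c$ be a constant. Suppose either that $\theta<1$ and $c>\min\{1,(1-\theta)/(1-\kappa)\}$, or that $\theta>1$ and $c=0$. Then there is $\eta_0>0$ with the following property. For every $\A$ satisfying (\ref{power}) and a uniformly random $k$-set $\cS$, w.h.p.\ at least $\eta_0M$ indices $i\notin\cS$ have $\|\Pi_\cS^\perp\ba_i\|^2\le cN$.
\end{lem}

\begin{IEEEproof}
Draw the elements of $\cS$ one at a time, and let $\cS_t$ consist of the first $t$. For $i\notin\cS_t$ put $d_i(t)=\|\Pi_{\cS_t}^\perp\ba_i\|^2$. Call $i$ \emph{short} if $d_i(t)\le cN$ and \emph{long} otherwise, and let $\V_t$ be the set of long indices. Fix a small $\eta>0$. Let $t_*$ be the first $t\le k$ with $|\V_t|<(1-\eta)(M-t)$, and put $t_*=\infty$ if there is none.

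If $t_*\le k$, more than $\eta M/2$ indices are short at time $t_*$. Each stays short until it is drawn, and is never drawn with probability at least $1/2$. By Chebyshev's inequality for the hypergeometric law, w.h.p.\ at least $\eta M/8$ of them remain. It therefore suffices to show that $\PP(t_*=\infty)\to0$.

If $c>1$, then $|\V_0|\le M/c$, so $t_*=0$ for small $\eta$. In general, a draw made before time $t_*$ is short with conditional probability at most $\eta$, and every long draw increases the rank. Hence w.h.p.
\begin{equation}
\rank\A_{\cS_t}\ge t-2\eta k\qquad\text{for all }t\le\min\{t_*,k\}. \label{rank}
\end{equation}
If $\theta>1$ and $\eta$ is small, this excludes $t_*=\infty$.

There remains the case $\theta<1$ and $(1-\theta)/(1-\kappa)<c\le1$. Define $\phi(d)=1+\log(d/cN)$ for $d>cN$ and $\phi(d)=0$ otherwise, and let
$$F_t=\frac1{M-t}\sum_{i\notin\cS_t}\phi(d_i(t)).$$
With $v=|\V_0|/M$, Jensen's inequality gives $F_0\le v(1+\log(1/cv))\le1+\log(1/c)$. If $t_*=\infty$, then $F_k\ge1-\eta$.

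Fix $t<\min\{t_*,k\}$ at which the rank bound in (\ref{rank}) holds. Let $\rho$ be the Gram matrix of the unit vectors along $\Pi_{\cS_t}^\perp\ba_i$, $i\in\V_t$. Then
$$w:=\frac{(1-\eta)(M-t)}{N-t+2\eta k}\le\frac{|\V_t|}{\rank\rho}.$$
Let $P$ be the orthogonal projection onto the range of $\rho$. Since $1=\rho_{jj}=(P\rho)_{jj}$, the Cauchy--Schwarz inequality gives $\sum_i|\rho_{ij}|^2\ge1/P_{jj}$. Therefore
$$X_j:=\min\Big\{2w,\ \sum_{i\in\V_t}|\rho_{ij}|^2\Big\}\ge2w-w^2P_{jj}.$$
As $\tr P=\rank\rho$, the average of $X_j$ over $\V_t$ is at least $w$. Put $X_j=0$ for short $j$.

If the next draw $j$ is long, then $d_i(t+1)=(1-|\rho_{ij}|^2)d_i(t)$ for every other long $i$. Thus $\phi(d_i)$ drops by at least $|\rho_{ij}|^2$, whether or not $i$ stays long. No $\phi(d_i)$ ever increases. So for every draw $j$,
$$F_{t+1}-F_t\le\frac{F_t-\phi(d_j(t))+1-X_j}{M-t-1}.$$
The conditional mean of the right side is at most
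$$\frac1{M-t-1}-\frac{(1-\eta)^2}{N-t+2\eta k}.$$
Its modulus is $O(M^{-1}\log M+N^{-1})$, because $d_i\le NM$ and $w=O(M/N)$. The sum of the centered terms, stopped at $t_*$ or when (\ref{rank}) first fails, is therefore a martingale of variance $o(1)$. Consequently, outside an event of vanishing probability, $t_*=\infty$ implies
$$1-\eta\le1+\log\frac1c+\log\frac1{1-\kappa}-(1-\eta)^2\log\frac{1+2\eta\theta}{1-\theta+2\eta\theta}+o(1).$$
This is false for small $\eta$, since $c(1-\kappa)>1-\theta$.
\end{IEEEproof}

\begin{lem}\label{binary}
Let $\bb_1,\dots,\bb_r\in\CC^N$, let $z_1,\dots,z_r$ be i.i.d.\ Bernoulli$(p)$, and let $\delta_0,\delta_1\in(0,1/2]$. Suppose that $g$ of the vectors satisfy
\begin{equation}
\|\bb_i\|+2\le\sqrt{\log(1/\delta_0)}+\sqrt{\log(1/\delta_1)}. \label{small}
\end{equation}
Then no rule recovers $(z_1,\dots,z_r)$ from $\sum_iz_i\bb_i+\n$ with probability greater than $\exp(-g\min\{(1-p)\delta_0,\,p\delta_1\})$.
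\end{lem}

\begin{IEEEproof}
Let $f_0$ be the density of $\n$, and let $f_i(\y)=\max\{(1-p)f_{i-1}(\y),\,pf_{i-1}(\y-\bb_i)\}$. The optimal success probability is $\int f_r$, and $\int f_i\le\int f_{i-1}$. Fix $i$ satisfying (\ref{small}), and write $\bb=\bb_i$ and $f=f_{i-1}/\int f_{i-1}$. Let $E$ be the set on which the second term of the maximum is larger, and let $q(u)=\int_Ef(\y-u\bb)\,d\y$. Then
$$\int f_i\Big/\int f_{i-1}=1-(1-p)q(0)-p(1-q(1)).$$
It suffices to rule out that both $q(0)<\delta_0$ and $1-q(1)<\delta_1$. Suppose that both hold, so that $0<q(u)<1$ for all $u$.

The function $\log f(\y)+\|\y\|^2$ is a maximum of finitely many affine functions. Let $D$ be the derivative of $\log f$ along $\bb$, which exists almost everywhere. By convexity, $f(\y+\xi\bb)\ge f(\y)\exp(\xi D(\y)-\xi^2\|\bb\|^2)$ for real $\xi$. Integration gives $\int fe^{\xi D}\le e^{\xi^2\|\bb\|^2}$. If a set $E'$ has $f$-measure $q$, Jensen's inequality on $E'$ and optimization over $\xi$ give
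$$\Big|\int_{E'}fD\Big|\le2\|\bb\|\,q\sqrt{\log(1/q)}.$$
Since $q'(u)=-\int_{E-u\bb}fD$, the function $\sqrt{\log(1/q(u))}$ is $\|\bb\|$-Lipschitz. The same holds with $1-q$ in place of $q$. Choose $u\in(0,1)$ with $q(u)=1/2$. Using the first bound on $[0,u]$ and the second on $[u,1]$, we obtain
$$\sqrt{\log(1/\delta_0)}+\sqrt{\log(1/\delta_1)}<\|\bb\|+2\sqrt{\log2},$$
which contradicts (\ref{small}).
\end{IEEEproof}

\subsection{Genie-Aided Decoding}

\begin{lem}\label{genie}
Suppose that $\alpha=1/L$ or that $M/L$ is bounded. Let $m=\lceil L/\log(1/\alpha)\rceil$, and let $\cS$ be a uniformly random $(L-m)$-set independent of $\A$. Suppose that, for some fixed $\eta_0>0$, w.h.p.\ at least $\eta_0M$ indices $i\notin\cS$ satisfy $\|\Pi_\cS^\perp\ba_i\|^2\le(1-\epsilon/2)T$. Then the worst-case error probability of every decoder for this ensemble tends to one.
\end{lem}

\begin{IEEEproof}
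Let $\K$ be a uniformly random $m$-subset of $\cS^c$. Put $x_i=\mu$ on $\K$, let $x_i$ be i.i.d.\ ${\cal N}_C(0,\Delta^2)$ on $\cS$, and put $x_i=0$ elsewhere. A genie reveals $\cS$. Keep $M$ fixed and let $\Delta\to\infty$, so that $\PP(\x\notin{\cal X})\to0$. Given $(\A,\cS,\K)$, the vectors $\Pi_\cS\y$ and $\Pi_\cS^\perp\y$ are independent. The total variation distance between the laws of $\Pi_\cS\y$ for different $\K$ tends to zero. By dominated convergence, the worst-case success probability is at most that of the best rule that sees
$$\A,\quad\cS,\quad\sum_{i\in\K}\bb_i+\n,\qquad\text{where }\bb_i=\mu\Pi_\cS^\perp\ba_i .$$

Fix $(\A,\cS)$ with the assumed property. Apply Lemma \ref{binary} with $p=m/|\cS^c|$, $\delta_0=(\alpha L/M)^{1-\epsilon/4}$ and $\delta_1=\alpha^{1-\epsilon/4}$. Since $\tau\to\infty$, at least $\eta_0M$ vectors satisfy (\ref{small}). For large $M$,
$$M\min\{(1-p)\delta_0,\,p\delta_1\}\ge Q:=L\alpha^{1-\epsilon/5}\ge L^{\epsilon/5}.$$
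The Bernoulli vector has weight $m$ with probability at least $1/(7\sqrt m)$, by Chebyshev's inequality and because $m$ is the mode. Hence no rule finds $\K$ exactly with probability above $7\sqrt L\,e^{-\eta_0Q}$.

This settles the case $\alpha=1/L$. If $M/L$ is bounded, there are at most $\exp(O(\alpha L\log(1/\alpha)))=e^{o(Q)}$ supports for which a given output counts as a success. Guessing one of them at random gives a rule for exact recovery. So the success probability is at most $7\sqrt L\,e^{-\eta_0Q+o(Q)}\to0$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm2}}\label{ss:thm2}

Let $L/M\to\kappa$ and $L/N\to\theta$. If $\theta=1$, we increase $N$ by the factor $1+\epsilon/2$ and halve $\epsilon$. So we may assume $\theta\ne1$. We verify the hypothesis of Lemma \ref{genie} by Lemma \ref{short}, with $k=L-m\sim L$. If $\theta>1$, take $c=0$. If $\theta<1$, the assumption $N\le(1-\epsilon)N_1$ gives
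$$\min\Big\{N,\ \frac{N-L}{1-L/M}\Big\}\le(1-\epsilon)T.$$
Then $c=(1+\epsilon/2)\min\{1,(1-\theta)/(1-\kappa)\}$ satisfies $cN\le(1-\epsilon/2)T$ for large $M$. \hfill$\blacksquare$

For the converse in Corollary \ref{coro1}, let $\A$ be Gaussian and $N\le(1-\epsilon)(L+T)$. Given $\cS$ and $\A_\cS$, the variables $\|\Pi_\cS^\perp\ba_i\|^2$, $i\notin\cS$, are i.i.d.\ with mean $(N-|\cS|)_+\le(1-\epsilon)T$. By Markov's inequality, each is at most $(1-\epsilon/2)T$ with probability at least $\epsilon/2$. So Lemma \ref{genie} applies.

\section{Sublinear Regime}\label{sec:sublinear}

In this section we use Error Metric 1, so that $\tau=(\sqrt{\log M}+\sqrt{\log L})^2$. Put
$$h=\log\frac ML,\qquad s=\log\Big(1+\frac{L\mu^2}{\nu^2}\Big),\qquad s_0=\min\{s,\log\log M\},$$
\begin{equation}
N_2=L\Big(1-\frac h{h+s_0}\,e^{-(s-s_0)/h}\Big)^{-1},\qquad N^*=\max\{N_1,N_2\}. \label{N2}
\end{equation}
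The next two theorems hold for all sequences with $L\to\infty$ and $L\le M/2$, and all $\mu,\nu>0$.

\begin{thm}\label{thm3} (Achievability for Error Metric 1) If $N\ge(1+\epsilon)N^*$, then $p^*(N)\to0$.
\end{thm}

\begin{thm}\label{thm4} (Converse for Error Metric 1) If $N\le(1-\epsilon)N^*$, then $p^*(N)\to1$.
\end{thm}

We begin with some reductions. The quantity $\log(1+s_0/h)+(s-s_0)/h$ lies between $\log(1+s/h)$ and $s/h$. Hence
\begin{equation}
\max\{L,\,Lh/s\}\le N_2\le L+Lh/s. \label{sandwich}
\end{equation}
If $h$ is bounded, then
\begin{equation}
Lh/s=o(L+T), \label{neglig}
\end{equation}
because along a subsequence either $s\to\infty$, or $s\asymp L\mu^2$ and $Lh/s=O(T/\log M)$. In that case $N^*\sim N_1$, and Theorems \ref{thm1} and \ref{thm2} apply.

In proving the two theorems we may thus assume that $h\to\infty$, so that $N_1\sim L+T$. Let $s/h\to\sigma$ and $s_0/h\to\sigma_0$. When $0<\sigma<\infty$, we have $N_2/L\to\varrho^*$, where
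\begin{equation}
\frac{\varrho^*}{\varrho^*-1}=(1+\sigma_0)e^{\sigma-\sigma_0}. \label{rhostar}
\end{equation}

\subsection{Achievability}\label{ss:ach}

In the next two lemmas $\G$ is an $N\times M$ Gaussian matrix and $\y=\G\bu+\n$, where $\bu$ has support $\I$ of size $L$. Projections and residuals refer to $\G$ and $\bu$. The first lemma does not require $h\to\infty$.

\begin{lem}\label{ls}
Fix $\gamma\in(0,1]$ and put $d=N-L$. Suppose that $|u_i|\ge\mu_0$ on $\I$, and that
$$d\ge\epsilon L,\qquad d\mu_0^2\ge(1+\epsilon)\tau,\qquad d\log(1+\gamma L\mu_0^2)\ge(1+\epsilon)\gamma Lh.$$
Then w.h.p.\ $\|\Pi_\J^\perp\y\|>\|\Pi_\I^\perp\y\|$ for every $L$-set $\J$ with $1\le|\I\setminus\J|\le\gamma L$.
\end{lem}

\begin{IEEEproof}
Write $k=|\I\setminus\J|$ and $\W=\I\cap\J$. Fix $\eta>0$ small in terms of $\epsilon$.

\emph{Sets with $k\log M\le\eta^3d$.} After division by $\|\bu_{\I\setminus\J}\|^2$, the variables $\|\br_\J\|^2$ and $\|\br_\W\|^2$ have the laws of $\Gamma_d$ and $\Gamma_{d+k}$. By (\ref{gamma}), both lie in $[(1-\eta)d,(1+\eta)d]$ except with probability $4M^{-3k}$. There are at most $M^{2k}$ sets $\J$ for each $k$, so w.h.p.\ this holds for all of them. Since $\br_\J=\Pi_\J^\perp\br_\W$, it follows that
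$$\|\br_\W-\br_\J\|^2=\|\br_\W\|^2-\|\br_\J\|^2\le3\eta\|\br_\J\|^2.$$
Next, w.h.p.\ for all these $\J$,
\begin{gather*}
\|(\Pi_\U-\Pi_\I)\n\|^2\le(1+\eta)k\log M,\qquad|\n^*\br_\W|^2\le(1+\eta)k\log L\,\|\br_\W\|^2,\\
|\n^*(\br_\W-\br_\J)|^2\le3k\log M\,\|\br_\W-\br_\J\|^2 .
\end{gather*}
These follow from (\ref{gamma}) and union bounds over at most $M^k$ sets $\U$, $L^k$ sets $\W$ and $M^{2k}$ sets $\J$, respectively. Consequently
$$\|\br_\J+(\Pi_\U-\Pi_\J)\n\|\ge\|\br_\J\|-\frac{|\n^*\br_\J|}{\|\br_\J\|}\ge\sqrt k\Big(\sqrt{(1+\epsilon)\tau}-\sqrt{\log L}-O\big(\sqrt{\eta\log M}\big)\Big),$$
with an absolute implied constant. For small $\eta$ this exceeds $\sqrt{(1+\eta)k\log M}$, and (\ref{pyth}) gives the claim.

\emph{Sets with $k\log M>\eta^3d$.} Here $k\mu_0^2\ge\eta^3$. We first show that w.h.p.\ all the corresponding $\W$ satisfy
\begin{equation}
\|\Pi_\W^\perp\y\|^2\ge(1+k\mu_0^2)^{1-\eta}\,\|\Pi_\I^\perp\y\|^2. \label{gap}
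\end{equation}
W.h.p.\ $\|\Pi_\I^\perp\y\|^2=(1+o(1))d$. The ratio $\|\Pi_\W^\perp\y\|^2/(1+k\mu_0^2)$ stochastically dominates $\Gamma_d$. By a union bound over $2^L\le2^{d/\epsilon}$ sets, w.h.p.\ all these ratios are at least $c(\epsilon)d$. This proves (\ref{gap}) when $k\mu_0^2$ exceeds a large constant. Otherwise $k=O(d/\log M)$. There are only $e^{o(d)}$ such sets $\W$, so w.h.p.\ their ratios are at least $(1-o(1))d$. This suffices, since $k\mu_0^2\ge\eta^3$.

Given $\G_\I$ and $\n$, the ratio $\|\Pi_\J^\perp\y\|^2/\|\Pi_\W^\perp\y\|^2$ has law ${\rm Beta}(d,k)$. It is at most $t$ with probability at most $\binom{d+k}kt^d$. Put $R_k=(d/k)\log(1+k\mu_0^2)$. On the event (\ref{gap}), the conditional probability of failure is at most
$$\sum_k\binom Lk\binom Mk\binom{d+k}ke^{-(1-\eta)kR_k}\le\sum_k\exp\Big(k\big[h+O(\log(2+d/k))-(1-\eta)R_k\big]\Big).$$
Since $R_k$ decreases in $k$, we have $R_k\ge(1+\epsilon)h$. Also $R_k\ge(d/k)\log(1+\eta^3)$. Finally, $d/k\ge\epsilon$ and $d\mu_0^2\ge\log M$ give $R_k\ge\epsilon\log(1+\epsilon^{-1}\log M)\to\infty$. Thus $\log(2+d/k)=o(R_k)$ uniformly in $k$. Each term is at most $e^{-ckR_k}$ for a fixed $c>0$, and the sum tends to zero.
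\end{IEEEproof}

With $\gamma=1$ and Equation (\ref{neglig}), this lemma proves the achievability part of Corollary \ref{coro1}. The next lemma shows that fewer measurements suffice when the amplitudes are spread over many scales.

\begin{lem}\label{layers}
Let $h\to\infty$ and $N/L\to\varrho\in(1,\infty)$. Fix $z_0>0$ and $\varrho'\in(1,\varrho)$. Suppose that the levels $\zeta_i=h^{-1}\log(L|u_i|^2)$, $i\in\I$, are at least $z_0$, and that for each fixed $z\ge z_0$,
\begin{equation}
\sum_{i\in\I}\big({\mathbb I}(\zeta_i\le z)+\min\{\zeta_i,z\}\big)\le(\varrho'z+o(1))L. \label{profile}
\end{equation}
Let $\hat\bu$ minimize $\sum_j\log(1+L|u'_j|^2)$ subject to $\|\bu'\|_0\le L$ and $\|\y-\G\bu'\|^2\le2N$. Then w.h.p.\ the support of $\hat\bu$ misses only $o(L)$ elements of $\I$.
\end{lem}

\begin{IEEEproof}
Put $\bv=\sqrt L\,\bu$ and $\Phi(\bv)=\sum_j\log(1+|v_j|^2)$. W.h.p.\ $\|\G\bw\|^2\le ChN\|\bw\|^2$ for all $2L$-sparse $\bw$. This follows from (\ref{gamma}) and a union bound over $\binom M{2L}$ nets of mesh $1/2$ and size $5^{4L}$.

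Let $C_0=2/(\varrho-1)$. W.h.p.\ we also have $\|\G\bw\|^2\ge e^{-C_0h}N\|\bw\|^2$ whenever $\bw$ lies in the span of $\bv$ and $L$ coordinate vectors. Indeed, each of these $\binom ML$ unit spheres has a net of mesh $(Ch)^{-1/2}e^{-C_0h/2}$ and size at most $e^{(C_0+o(1))Lh}$. A violation forces $\|\G\bw_0\|^2\le4e^{-C_0h}N$ at some net point $\bw_0$. By (\ref{gamma}), the total probability of this is at most $e^{(1+C_0-\varrho C_0+o(1))Lh}\to0$.

W.h.p.\ $\bu$ is feasible. Round the real and imaginary parts of $\sqrt L\,\hat\bu$ towards zero, and call the result $\hat\bv$. This vector is $L$-sparse with Gaussian integer entries, and $\Phi(\hat\bv)\le\Phi(\bv)$. The two bounds on $\G$ give
\begin{equation}
\|\G(\hat\bv-\bv)\|^2\le C'hNL,\qquad\|\hat\bv-\bv\|^2\le Le^{(C_0+1)h}. \label{fit}
\end{equation}

Fix $\eta>0$ such that $(1+\eta)\varrho'z<\varrho(z-2\eta)$ for all $z\ge z_0$. For fixed $z\ge z_0$, we count the $L$-sparse Gaussian integer vectors $\bv'=\bv+\bw$ with
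\begin{equation}
\Phi(\bv')\le\Phi(\bv),\qquad Le^{(z-2\eta)h}\le\|\bw\|^2\le Le^{(z-\eta)h}. \label{shell}
\end{equation}
Let $\B=\{i\in\I:\zeta_i>z\}$. The sum of $\exp(-e^{-zh}\|\bw_\B\|^2)$ over all integer choices of $\bv'_\B$ is at most $(Ce^{zh})^{|\B|}$, and each permitted choice contributes at least $e^{-L}$. So there are at most $e^{zh|\B|+O(L)}$ choices of $\bv'_\B$.

The set $\B'=\{i\in\B:|w_i|>|v_i|/2\}$ has at most $4Le^{-\eta h}=o(L)$ elements. Hence $\bv'$ has at most $L-|\B|+o(L)$ non-zero entries outside $\B$. Since $\sum_{j\le m}\binom Mj\le e^{hm+L}$, their positions can be chosen in at most $e^{h(L-|\B|)+o(Lh)}$ ways. Moreover
$$\Phi(\bv_\B)-\Phi(\bv'_\B)\le L\log4+\sum_{i\in\B'}\log(1+4|w_i|^2)\le L\log4+zh|\B'|+4L=o(Lh).$$
Therefore $\Phi(\bv'_{\B^c})\le\Phi_0:=h\sum_{i\in\I\setminus\B}\zeta_i+o(Lh)$. The sum of $(1+|m|^2)^{-1-\eta}$ over Gaussian integers $m$ is finite. So, given the positions, there are at most $e^{(1+\eta)\Phi_0+O(L)}$ choices of the values.

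Multiplying these counts and using (\ref{profile}), we find at most $e^{((1+\eta)\varrho'z+o(1))Lh}$ vectors satisfying (\ref{shell}). By (\ref{gamma}), each has $\|\G\bw\|^2\le C'hNL$ with probability at most $e^{-(\varrho(z-2\eta)-o(1))Lh}$. So w.h.p.\ $\hat\bv$ is not among them. By (\ref{fit}), finitely many values $z=z_0,z_0+\eta,\dots$ suffice to conclude that $\|\hat\bv-\bv\|^2<Le^{(z_0-2\eta)h}$. Each missed index contributes at least $e^{z_0h}$ to the left side, so at most $Le^{-2\eta h}$ indices are missed.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm3}]
If $\sigma\in\{0,\infty\}$ or $\sigma=\sigma_0$, then $N_2\sim L+Lh/s$ by (\ref{sandwich}) and (\ref{rhostar}). Take $\lceil(1+\epsilon/2)N^*\rceil$ Gaussian rows and minimize $\|\Pi_\J^\perp\y\|$ over $L$-sets. Lemma \ref{ls} applies with $\gamma=1$ and with $\epsilon/4$ in place of $\epsilon$.

Otherwise $\sigma_0<\sigma<\infty$, and eventually $s_0=\log\log M$. We use $\lceil\varrho L\rceil$ rows, where $\varrho=(1+\epsilon/2)\varrho^*$. By (\ref{rhostar}) we can choose $\varrho'\in(\varrho^*,\varrho)$ and $\sigma_0<z_0<z_1<\sigma$ with $(1+z_0)e^{z_1-z_0}\ge\varrho'/(\varrho'-1)$. Let $Z_1,\dots,Z_M$ be i.i.d.\ with distribution function
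$$F(z)={\mathbb I}(z\ge z_0)\,\min\big\{1,\ (\varrho'-1)\big((1+z_0)e^{z-z_0}-1\big)\big\}.$$
Then $z_0\le Z_j\le z_1$. Let the $j$-th column of $\A$ be that of $\G$ times $\omega_j$, where $\omega_j^2=e^{Z_jh}/(L\mu^2)$. Since $z_1<\sigma$, eventually $\omega_j\le1$, so the power is at most that of $\G$. We have $\y=\G\bu+\n$ with $u_j=\omega_jx_j$. The levels are $\zeta_i=Z_i+\chi_i$, where the $\chi_i\ge0$ are deterministic.

Direct integration shows that $F(z)\le\int_0^z(\varrho'-1+F)$ for all $z\ge0$, with equality from $z_0$ until $F$ reaches one. Equivalently,
$$\EE\big[{\mathbb I}(Z_i\le z)+\min\{Z_i,z\}\big]\le\varrho'z.$$
The same bound holds for $\zeta_i$. Indeed, the expectation is at most $\chi_i+\varrho'(z-\chi_i)$ if $\chi_i\le z$, and equals $z$ otherwise. By Chebyshev's inequality, (\ref{profile}) holds w.h.p.\ at the finitely many $z$ used in Lemma \ref{layers}. Completing the support of $\hat\bu$ arbitrarily, we obtain an $L$-set $\J_0$ with $|\I\setminus\J_0|=o(L)$.

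Fix $0<\gamma<\min\{1,(\varrho-1)z_0\}$. The decoder minimizes $\|\Pi_\J^\perp\y\|$ over $L$-sets with $|\J\setminus\J_0|\le\gamma L/2$. W.h.p.\ these include $\I$, and all of them have $|\I\setminus\J|\le\gamma L$. Take $\mu_0^2=e^{z_0h}/L$, and note that $e^{z_0h}/\log M\to\infty$ because $z_0>\sigma_0$. So the hypotheses of Lemma \ref{ls} hold with a sufficiently small $\epsilon$, and w.h.p.\ the output is $\I$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm4}}

Theorem \ref{thm2} covers the case $N^*\sim N_1$, which includes $\sigma=\infty$. So let $N\le(1-\epsilon)N_2$ and $\sigma<\infty$. We give a prior on ${\cal X}$, with uniformly distributed support, under which the success probability tends to zero for every sequence of fixed matrices satisfying (\ref{power}) and every decoder. Averaging over the ensemble then proves the theorem.

Let $p(\y|\cdot)$ be the conditional density of $\y$ given either $\x$ or $\I$. The decoding regions are disjoint and $\binom ML\ge e^{Lh}$. Hence every function $q\ge0$ satisfies
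\begin{equation}
\PP\big({\cal D}(\y)=\I,\ p(\y|\cdot)\le q(\y)\big)\le e^{-Lh}\int q. \label{vh}
\end{equation}
We write $\varphi_\Sigma$ for the density of ${\cal N}_C(0,\Sigma)$.

\subsubsection{The case $\sigma=0$}
By (\ref{sandwich}), eventually $Ns\le(1-\epsilon/2)Lh$. Let the non-zero entries be $\pm\mu$ with independent fair signs. Put $\kappa=L/M$, $\Sigma=\Id+\kappa\mu^2\A\A^*$ and $H=\mu^2\A^*\Sigma^{-1}\A$. Then $0\preceq\kappa H\preceq\Id$, and by (\ref{power}),
$$t:=\kappa\tr H=\tr(\Id-\Sigma^{-1})\le\log\det\Sigma\le Ns\le(1-\epsilon/2)Lh.$$
At most $M/\sqrt L$ indices have $H_{ii}>h\sqrt L$. Write $\x=\x'+\x''$, where $\x'$ is the part of $\x$ on these indices. W.h.p.\ $\|\x'\|_0\le L^{2/3}$, which leaves $e^{o(Lh)}$ possible values of $\x'$. We have
$$\log\frac{p(\y|\x)}{\varphi_\Sigma(\y-\A\x')}=\log\det\Sigma+Z,\qquad Z=(\A\x''+\n)^*\Sigma^{-1}(\A\x''+\n)-\|\n\|^2,$$
and $\EE Z\le t-t=0$. Split $Z$ into four terms. The diagonal part of the quadratic form in $\x''$ has variance at most $h\sqrt L\,t$. Its off-diagonal part has variance at most $2\|\kappa H\|_F^2\le2t$. The cross term has variance at most $2t$, and the quadratic form in $\n$ has variance at most $t$. So w.h.p.\ $Z\le\epsilon Lh/4$. Now apply (\ref{vh}) with $q(\y)=e^{(1-\epsilon/4)Lh}\sum_{\x'}\varphi_\Sigma(\y-\A\x')$, the sum running over the $e^{o(Lh)}$ values above. The success probability tends to zero.

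\subsubsection{The case $0<\sigma<\infty$}
After appending zero rows we may assume that $N/L\to\varrho\in(1,\varrho^*)$. Let $x_i=h\mu\xi_i$ on $\I$, where the $\xi_i$ are i.i.d.\ with density $\psi^2$ on $\CC$, and $\psi(\xi)$ is proportional to $(\min\{|\xi|-1/h,\,1-|\xi|\})_+$. Then $\mu\le|x_i|\le h\mu$ and $\EE x_i=0$. The function $\psi$ is bounded and Lipschitz uniformly in large $h$.

For $z\ge0$ and any index set $\W$, put $\Sigma_\W(z)=e^{zh}\Id+\mu^2\A_\W\A_\W^*$. Define
$$f_\I(z)=1-\frac1L\sum_{i\in\I}\mu^2\ba_i^*\Sigma_\I(z)^{-1}\ba_i .$$
This function is non-decreasing with values in $[0,1]$, and
\begin{equation}
\frac d{dz}\log\det\Sigma_\I(z)=h\big(N-L+Lf_\I(z)\big). \label{deriv}
\end{equation}

\begin{lem}\label{three}
Fix $z\ge0$ and $\eta>0$. For each of the following statements, the probability that the decoder succeeds and the statement fails tends to zero:
\begin{itemize}
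\item[(i)] $f_\I(z)\le\eta+\int_0^z(\varrho-1+f_\I)$;
\item[(ii)] $f_\I(z)\le\eta$, if $z<\sigma_0$;
\item[(iii)] $f_\I(z)\ge1-\eta$, if $z>\sigma$.
\end{itemize}
\end{lem}

\begin{IEEEproof}
By (\ref{power}), $\EE(1-f_\I(z))\le e^{-zh}N\mu^2=O(e^{s-zh})$. This proves (iii).

For the other parts we omit the argument $z$, and choose $\W\subset\I$ to maximize $(1+h)^{-|\W|}\det\Sigma_\W$. Adding or removing one index and using the matrix determinant lemma, we get
\begin{equation}
\mu^2\ba_i^*\Sigma_\W^{-1}\ba_i\le h\ \ (i\in\I\setminus\W),\qquad\frac h{1+h}\le\mu^2\ba_i^*\Sigma_\W^{-1}\ba_i\le1\ \ (i\in\W). \label{vol}
\end{equation}
The sum of these terms over $\W$ is $N-e^{zh}\tr\Sigma_\W^{-1}\le N-e^{zh}\tr\Sigma_\I^{-1}=L(1-f_\I(z))$. Hence
\begin{equation}
|\W|\le L(1-f_\I(z))+L/h. \label{size}
\end{equation}

\emph{Part (i).} The density $\psi^2$ is at most a constant times that of ${\cal N}_C(0,1)$. Therefore $p(\y|\I)\le C^L\pi^{-N}/\det\Sigma_\I(0)$. By (\ref{vol}), $\EE[\y^*\Sigma_\W^{-1}\y\,|\,\I]\le N+h^3L$, so w.h.p.\ $\y^*\Sigma_\W^{-1}\y\le h^4L$. On this event $\varphi_{h^4\Sigma_\W}(\y)\ge e^{-o(Lh)}/\det\Sigma_\I(z)$. Equations (\ref{deriv}) and (\ref{size}) then give
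$$\log\frac{p(\y|\I)}{e^{-h|\W|}\varphi_{h^4\Sigma_\W}(\y)}\le Lh\Big(1-f_\I(z)+\int_0^z(\varrho-1+f_\I)+o(1)\Big).$$
If (i) fails, the right side is eventually below $(1-\eta/2)Lh$. Apply (\ref{vh}) with
$$q=e^{(1-\eta/2)Lh}\sum_{\W'\subset\{1,\dots,M\}}e^{-h|\W'|}\varphi_{h^4\Sigma_{\W'}}.$$
The sum has integral $(1+L/M)^M\le e^L$, which proves (i).

\emph{Part (ii).} Here $\sigma_0>0$, so $h=O(\log\log M)$ and $L=M^{1-o(1)}$. Also $he^{zh}=o(\log M)$. For $i\in\I\setminus\W$ put ${\bf c}_i=\mu^2\A_\W^*\Sigma_\W^{-1}\ba_i$ and ${\bf e}_i=e^{zh}\Sigma_\W^{-1}\ba_i$. By (\ref{vol}),
$$\ba_i=\A_\W{\bf c}_i+{\bf e}_i,\qquad\|{\bf c}_i\|^2+e^{-zh}\mu^2\|{\bf e}_i\|^2=\mu^2\ba_i^*\Sigma_\W^{-1}\ba_i\le h.$$
Thus $\y$ is unchanged if we delete $i$ from the support, add $x_i{\bf c}_i$ to $\x_\W$ and add $x_i{\bf e}_i$ to $\n$. Call $i$ \emph{removable} if this translation multiplies the joint density of $(\x_{\I\setminus\{i\}},\n)$ by at least $M^{-1/4}$. Let $\PP_\J$ be the law of the model with support $\J$ and the same amplitude law. A change of variables for each fixed $x_i$ gives
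$$\PP_\I({\cal D}(\y)=\I,\ i\text{ removable})\le M^{1/4}\,\PP_{\I\setminus\{i\}}({\cal D}(\y)=\I).$$
Let $Y$ be the number of removable indices. Summing over $\I$ and $i$, we obtain
\begin{equation}
\EE\big[Y\,{\mathbb I}({\cal D}(\y)=\I)\big]\le M^{1/4}\binom M{L-1}\Big/\binom ML\le M^{1/4}. \label{remov}
\end{equation}

Now condition on $\I$ and on a value $x_i$ with $|x_i|\le2\mu$. The vector $\xi_\W$ is translated by a vector of squared norm at most $4/h$. Squared Hellinger distance is subadditive over products, and $\psi$ is Lipschitz with bounded support. So the density of $\xi_\W$ and its translate are at squared Hellinger distance $O(1/h)$. Their ratio is therefore at least $1/4$ with probability $1-O(1/h)$. The noise is translated by a vector of squared norm at most $4he^{zh}=o(\log M)$, so w.h.p.\ its density changes by a factor $M^{o(1)}$. Hence $i$ is removable with conditional probability $1-o(1)$.

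If $f_\I(z)>\eta$, then $|\I\setminus\W|\ge\eta L/2$ by (\ref{size}). Since $\PP(|x_i|\le2\mu)\asymp h^{-4}$, the number of $i\in\I\setminus\W$ with $|x_i|\le2\mu$ is binomial with mean $M^{1-o(1)}$. By Markov's inequality, w.h.p.\ most of these indices are removable, so that $Y\ge\sqrt M$. Together with (\ref{remov}), this proves (ii).
\end{IEEEproof}

Suppose that the success probability does not tend to zero. By Lemma \ref{three}, for each $j$ some function $f_\I$ satisfies (i)--(iii) with $\eta=1/j$ at the first $j$ non-negative rationals of a fixed enumeration. By Helly's selection theorem, a subsequence of these functions converges pointwise to a non-decreasing $f:[0,\infty)\to[0,1]$. The limit satisfies
$$f=0\text{ on }[0,\sigma_0),\qquad f=1\text{ on }(\sigma,\infty),\qquad f(z)\le\int_0^z(\varrho-1+f)\ \text{ for all }z.$$
Put $g(z)=\varrho-1+\int_0^z(\varrho-1+f)$. Then $g'\le g$ almost everywhere, $g(\sigma_0)=(\varrho-1)(1+\sigma_0)$ and $g(\sigma)\ge\varrho$. Hence
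$$\varrho\le(\varrho-1)(1+\sigma_0)e^{\sigma-\sigma_0}.$$
By (\ref{rhostar}) this means $\varrho\ge\varrho^*$, a contradiction. \hfill$\blacksquare$

\end{document}
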